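\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A short construction of modified wave operators]{A short construction of
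modified wave operators for the critical long-range nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40}
\keywords{Nonlinear Schr\"odinger equation, modified wave operator, large data,
modified energy, heat semigroup}

\begin{abstract}
We give a short proof of a recent theorem of Shen and Wu: in dimensions
$d=1,2,3$, the critical long-range nonlinear Schr\"odinger equation, with either
sign, has a modified wave operator on the whole weighted space $\mathcal FH^s$,
$d/2<s\le2$. The convergence rate and the uniqueness statement are the same as theirs.

The growth of the linearized flow is controlled by two elementary estimates.
A correction to the mass, built from the heat semigroup, shows that only low
frequencies cause appreciable growth. At low frequencies, the Laplacian is a
time-integrable perturbation of an explicitly solvable ordinary differential
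equation. The coefficients are neither frozen nor mollified, and no Fuchsian
system is needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the final-state problem for the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tu+\tfrac12\Delta u=\lambda F(u),\qquad F(u):=|u|^pu,\qquad
(t,x)\in\R\times\R^d,
\end{equation}
where
\[
d\in\{1,2,3\},\qquad p:=\frac2d,\qquad \lambda\in\{-1,1\}.
\]
The final datum $u_+$ is taken in
$\cF H^s:=\{f:(1+|x|^2)^{s/2}f\in L^2(\R^d)\}$.

At this power, nontrivial solutions are not asymptotically free (see
Barab~\cite{Barab}), and the free profile has to be corrected by a logarithmic
phase. Solutions with such corrected asymptotics were obtained by
Ozawa~\cite{Ozawa} for $d=1$ and by Ginibre and Ozawa~\cite{GO} for $d=2,3$,
with later refinements by Carles~\cite{Carles} and by Hayashi and
Naumkin~\cite{HN}. These works restrict the size of $\nm{\widehat{u_+}}_\infty$.

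For large data in one dimension, Ginibre and Velo~\cite{GV} treated analytic
profiles, and Lindblad and Soffer~\cite{LS} treated the defocusing equation with
smooth amplitude and phase. Kawamoto and Mizutani~\cite{KM} reached all of
$\cF H^{1+\eps}(\R)$ in the defocusing case by linearizing the equation about
the profile and finding an energy for the linearized flow. Shen and
Wu~\cite{SW} then solved the problem for both signs and all $d\le3$. Our purpose
is to give a simpler proof of their theorem.

To state it, put $W:=\widehat{u_+}$, $B:=\nm W_\infty$,
$q:=\frac{2(d+2)}d=2p+2$, and
\begin{equation}\label{profile}
\begin{gathered}
(\cP_tf)(x):=(it)^{-d/2}e^{i|x|^2/(2t)}f(x/t),\\
V(t):=We^{-i\lambda|W|^p\log t},\qquad A(t):=\cP_tV(t).
\end{gathered}
\end{equation}

\begin{thm}[Shen--Wu {\cite[Theorem 1.1]{SW}}]\label{main}
For every $u_+\in\cF H^s$ with $d/2<s\le2$, equation~\eqref{nls} has exactly
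one global $L^2$ solution $u$ satisfying
\begin{equation}\label{rate}
\nm{u(t)-A(t)}_2+\nm{u-A}_{L^q([t,\infty)\times\R^d)}
\lsm_{u_+,s}t^{-s/2}(\log t)^2
\end{equation}
for all large $t$. In particular, the modified wave operator
$\Omega_+:\cF H^s\to L^2$, $\Omega_+(u_+):=u(0)$, is well defined.
\end{thm}

\begin{remark}[External results]
Apart from textbook analysis, the proof uses only the Strichartz estimate and
the global $L^2$ theory for the Cauchy problem, both stated in
Section~\ref{sec:prelim}. No result of~\cite{SW} is assumed. The stronger
uniqueness statement in~\cite[Proposition 5.3]{SW} is recovered in
Remark~\ref{rem:unique}.
\end{remark}

\subsection{The obstruction for large data}

The linearization of~\eqref{nls} about $A$ is the real-linear operator
\begin{equation}\label{L}
\cL h:=\bigl(i\partial_t+\tfrac12\Delta\bigr)h-\lambda DF(A)h.
\end{equation}
Its potential has norm $(1+p)B^p/t$. Gronwall's inequality therefore allows a
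solution of $\cL h=0$ to grow by the factor $(r/t)^{(1+p)B^p}$ from time $r$
back to time $t$. When $B$ is large, this overwhelms the decay in~\eqref{rate}.
The central result of~\cite{SW} is that the true factor is $O((r/t)^\eta)$ for
every $\eta>0$.

\subsection{Our approach}

With $h=\cP_tz$ and $H(t):=-\Delta/(2t)$, the equation $\cL h=0$ reads
\[
it\partial_tz=Hz+az+b\bar z,
\]
where $a$ is real and $a$, $b$, $t\partial_tb$ are bounded. We prove the growth
estimate in two steps.

\subsubsection{A corrected mass}
The mass satisfies $t\partial_t\nm z_2^2=-2\im\int\bar bz^2$. For small
$\delta>0$, we replace it by
\[
E:=\nm z_2^2+2\re\int_0^\delta\!\!\int_{\R^d}\bar b\,(e^{-\theta H}z)^2\,\dd y\,\dd\theta .
\]
When $E$ is differentiated in time, the contribution of $H$ to the correction is
an exact derivative in $\theta$. Its boundary value at $\theta=0$ cancels the
derivative of the mass. The other boundary value involves only
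$e^{-\delta H}z$, that is, essentially the frequencies
$|\xi|\lsm_\delta\sqrt t$. No spatial derivative falls on $b$.

\subsubsection{Low frequencies}
To estimate the frequencies $|\xi|\le K\sqrt t$ at time $t$, we keep this same
cutoff at all later times $\tau$. On these frequencies $H(\tau)$ has size
$K^2t/\tau$, which is integrable against $\dd\tau/\tau$ on $[t,\infty)$. We may
therefore treat $H$ as a perturbation. What remains is, at each point of space,
the linearization of $it\partial_tV=\lambda F(V)$, whose solutions are explicit
and grow at most logarithmically.

\subsubsection{Relation to earlier arguments}
Linearizing about the profile is the strategy of~\cite{KM}. From~\cite{SW} we
take the form of the growth estimate, the frequency scale $\sqrt t$, and the
insight that logarithmic growth at low frequencies should be combined with a
modified energy. The approximate solution in Section~\ref{sec:profile}, the
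estimate in Lemma~\ref{comp}, and the Strichartz setting of the fixed-point
argument are also theirs. For constant profiles, the logarithmic growth was
found by Banica and Vega~\cite{BV}. Our correction to the mass is a normal form
in the spirit of Shatah~\cite{Shatah}. Its formula is a truncation of the
classical solution $\int_0^\infty e^{-\theta H}Ye^{-\theta H}\,\dd\theta$ of
the operator equation $HX+XH=Y$; see~\cite{BR}.

The two steps above replace the following parts of~\cite{SW}: the spatial
partition of unity, the freezing of coefficients, the analysis of a Fuchsian
system, the mollification of coefficients and the ensuing commutators with the
Laplacian, and the iteration over time blocks. In the nonlinear argument we need
no second linearized flow about the approximate solution, and one estimate
covers all three dimensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

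The Fourier transform is unitary, so $W\in H^s$. Since $s>d/2$, the function
$W$ is bounded and H\"older continuous. Constants may depend on $d$, $s$ and
$W$; further dependence is shown by subscripts. Derivatives of maps $\C\to\C$
are real-linear. Thus
\[
DF(\zeta)h=\bigl(1+\tfrac p2\bigr)|\zeta|^ph+\tfrac p2|\zeta|^{p-2}\zeta^2\bar h,
\qquad DF(0)=0.
\]
The operators $\cP_t$ are unitary on $L^2$ and strongly continuous in $t>0$.
With $H=H(t)=-\Delta/(2t)$ as above, we have $t\partial_tH=-H$ and
\begin{equation}\label{ray}
\bigl(i\partial_t+\tfrac12\Delta\bigr)\cP_tz=t^{-1}\cP_t(it\partial_t-H)z,
\qquad F(\cP_tz)=t^{-1}\cP_tF(z).
\end{equation}

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and
to $0$ for $|\xi|\ge2$, and let $P_N$ be the Fourier multiplier $\chi(\xi/N)$.
The kernel $\varphi$ of $P_1$ is a real Schwartz function, so $P_N$ commutes
with complex conjugation. For a bounded function $g$ with H\"older seminorm
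$[g]_\gamma$, the identity
\[
[P_N,g]f(y)=\int\varphi(y')\bigl(g(y-y'/N)-g(y)\bigr)f(y-y'/N)\,\dd y'
\]
gives
\begin{equation}\label{comm}
\nm{[P_N,g]f}_2\lsm N^{-\gamma}[g]_\gamma\nm f_2,\qquad 0<\gamma\le1.
\end{equation}

\subsection{Two standard results}

For an interval $I$, write
$\nm h_{S(I)}:=\nm h_{L^\infty(I;L^2)}+\nm h_{L^q(I\times\R^d)}$.
Solutions always belong to $C(I;L^2)$ and satisfy their equation in the sense of
distributions. All source terms lie in $L^1_{\rm loc}(I;L^2)$, so this is
equivalent to Duhamel's formula. An \emph{$L^2$ solution} of~\eqref{nls} is a
solution that also lies in $L^q_{\rm loc}(I;L^q)$.

The Strichartz estimate~\cite[Theorem 2.3.3]{Caz} states that, uniformly in $I$
and $t_0\in I$,
\begin{equation}\label{str}
\nm h_{S(I)}\lsm\nm{h(t_0)}_2+\nm{(i\partial_t+\tfrac12\Delta)h}_{L^1(I;L^2)}.
\end{equation}
Tsutsumi's theorem (\cite{Ts}; see also~\cite[Section 4.6]{Caz}) applies because
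$p<4/d$. It states that every datum in $L^2$, given at any time, generates a
global $L^2$ solution of~\eqref{nls}, and that two $L^2$ solutions on an
interval coincide if they agree at one time.

\subsection{The phase map}

The flow of the ordinary differential equation $i\zeta'=\lambda F(\zeta)$ on
$\C$ is the $C^1$ map $G_\ell(\zeta):=\zeta e^{-i\lambda\ell|\zeta|^p}$,
$\ell\in\R$. In particular $V(t)=G_{\log t}(W)$. Direct differentiation gives
\begin{equation}\label{DG}
|DG_\ell(\zeta)|\le1+p|\ell||\zeta|^p.
\end{equation}
For $d=3$ the second derivative of $G_\ell$ is unbounded near $0$. As
in~\cite[Lemmas 2.1 and 2.2]{SW}, this is overcome by an integration by parts, of
the kind familiar from Lions and Villani~\cite{LV}.

\begin{lem}\label{comp}
If $f\in\bigcap_kH^k(\R^d)$, $\nm f_\infty\le B$ and $\ell\ge0$, then
\[
\nm{\Delta G_\ell(f)}_2\lsm(1+\ell)^2\nm{\Delta f}_2.
\]
\end{lem}

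\begin{proof}
For $0<\eps\le1$, let
$G_\ell^\eps(\zeta):=\zeta e^{-i\lambda\ell(|\zeta|^2+\eps)^{p/2}}$. Since
$p-1\ge-1/3$ and $|f|\le B$, the chain rule gives, uniformly in $\eps$,
\begin{equation}\label{chain}
|\Delta G_\ell^\eps(f)|\lsm(1+\ell)^2
\bigl(|\Delta f|+(|f|^2+\eps)^{-1/6}|\nabla f|^2\bigr).
\end{equation}
Let $g$ be $\re f$ or $\im f$, let $1\le j\le d$, and set
$J:=\int(g^2+\eps)^{-1/3}(\partial_jg)^4<\infty$. The function
$\psi(x):=x(x^2+\eps)^{-1/3}$ satisfies $3\psi'(x)\ge(x^2+\eps)^{-1/3}$.
Integration by parts and the Cauchy--Schwarz inequality yield
\[
J\le3\int\partial_j(\psi(g))(\partial_jg)^3
=-9\int\psi(g)(\partial_jg)^2\partial_j^2g
\le9B^{2/3}J^{1/2}\nm{\partial_j^2g}_2 .
\]
Hence $J^{1/2}\lsm\nm{\Delta f}_2$. Since $|f|\ge|g|$, summing over $g$ and $j$
bounds the right side of~\eqref{chain} in $L^2$ by
$C(1+\ell)^2\nm{\Delta f}_2$. As $\eps\to0$ we have
$G_\ell^\eps(f)\to G_\ell(f)$ in $L^2$, and the bound passes to the limit by
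weak compactness.
\end{proof}

\section{The linearized equation}\label{sec:linear}

By~\eqref{ray}, the function $h=\cP_tz$ satisfies $\cL h=0$ if and only if
\begin{equation}\label{lin}
it\partial_tz=Hz+\Lambda z,\qquad
\Lambda(t)z:=\lambda DF(V(t))z=az+b(t)\bar z,
\end{equation}
where
\[
a:=\lambda\bigl(1+\tfrac p2\bigr)|W|^p,\qquad
b(t):=\tfrac{\lambda p}2|W|^{p-2}W^2e^{-2i\lambda|W|^p\log t}.
\]
The maps $|\zeta|^p$ and $|\zeta|^{p-2}\zeta^2$ are H\"older continuous on
bounded sets. Consequently there is $\gamma\in(0,1]$ such that, for $t\ge2$,
\begin{equation}\label{coef}
\nm a_\infty+\nm{b}_\infty+\nm{t\partial_tb}_\infty\lsm1,\qquad
[a]_\gamma+[b(t)]_\gamma\lsm\log t.
\end{equation}

For the unknown $Z:=e^{-iH(t)}z$, equation~\eqref{lin} becomes
\begin{equation}\label{Z}
it\partial_tZ=e^{-iH}\Lambda e^{iH}Z.
\end{equation}
This is a real-linear differential equation in $L^2$ with a bounded, strongly
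continuous coefficient. Thus each $L^2$ datum at a time $r\ge2$ determines a
unique solution on $[2,\infty)$, and $Z\in C^1([2,\infty);L^2)$. Throughout this
section $z$ is any such solution, and constants do not depend on $z$.

\begin{prop}[Growth estimate]\label{growth}
For each $\eta>0$ there is $T_\eta\ge2$, independent of $z$, such that
\[
\nm{z(t)}_2\lsm_\eta(r/t)^\eta\nm{z(r)}_2,\qquad r\ge t\ge T_\eta.
\]
\end{prop}

We prove this after the next two lemmas. The only properties of $W$ that enter
are boundedness and H\"older continuity.

\subsection{The corrected mass}

\begin{lem}[Reduction to low frequencies]\label{mass}
For $0<\delta\le\delta_0:=(1+2pB^p)^{-1}$ and $2\le t\le r$,
\[
\nm{z(t)}_2^2\lsm\nm{z(r)}_2^2+\int_t^r
\Bigl(\delta\nm{z(\tau)}_2^2+\nm{e^{-\delta H(\tau)}z(\tau)}_2^2\Bigr)\frac{\dd\tau}\tau,
\]
with a constant independent of $\delta$.
\end{lem}

\begin{proof}
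For $\theta\ge0$, define
\[
z_\theta(t):=e^{-\theta H(t)}z(t),\qquad
Q(t,\theta):=\int_{\R^d}\overline{b(t)}\,z_\theta(t)^2\,\dd y.
\]
The function $Q$ is continuous, and
$|Q|\le\frac p2B^p\nm{z_\theta}_2^2\le\frac p2B^p\nm z_2^2$. Since $a$ is real,
\eqref{Z} gives
\begin{equation}\label{massid}
t\partial_t\nm z_2^2=2\im\int\bar z\,\Lambda z\,\dd y=-2\im Q(t,0).
\end{equation}

For $\theta>0$, the function $z_\theta=e^{(i-\theta)H}Z$ is $C^1$ in
$(t,\theta)$ with values in $L^2$, and
\[
\partial_\theta z_\theta=-Hz_\theta,\qquad
t\partial_tz_\theta=(\theta-i)Hz_\theta-ie^{-\theta H}\Lambda z .
\]
Therefore
\[
(t\partial_t-i\partial_\theta)z_\theta=\theta He^{-\theta H}z-ie^{-\theta H}\Lambda z.
\]
The operators $\theta He^{-\theta H}$ and $e^{-\theta H}$ have norm at most $1$
on $L^2$. By the product rule and the first bound in~\eqref{coef}, it follows
that $|(t\partial_t-i\partial_\theta)Q|\lsm\nm z_2^2$ uniformly in $\theta>0$.
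Taking the real part,
\begin{equation}\label{CR}
t\partial_t\re Q+\partial_\theta\im Q=O(\nm z_2^2).
\end{equation}
Integrate~\eqref{CR} over $[t,r]\times[\eps,\delta]$ against
$\tau^{-1}\dd\tau\,\dd\theta$ and let $\eps\to0$. This gives
\[
\Bigl[\int_0^\delta\re Q(\tau,\theta)\,\dd\theta\Bigr]_{\tau=t}^{\tau=r}
=\int_t^r\Bigl(\im Q(\tau,0)-\im Q(\tau,\delta)+O(\delta\nm{z(\tau)}_2^2)\Bigr)\frac{\dd\tau}\tau.
\]
In view of~\eqref{massid}, the quantity
$E(t):=\nm{z(t)}_2^2+2\int_0^\delta\re Q(t,\theta)\,\dd\theta$ satisfies
\[
E(r)-E(t)=\int_t^r\Bigl(-2\im Q(\tau,\delta)+O(\delta\nm{z(\tau)}_2^2)\Bigr)\frac{\dd\tau}\tau.
\]
The lemma follows, because $|Q(\tau,\delta)|\lsm\nm{z_\delta(\tau)}_2^2$ and
$\bigl|E-\nm z_2^2\bigr|\le\delta pB^p\nm z_2^2\le\frac12\nm z_2^2$.
\end{proof}

\subsection{Low frequencies}

\begin{lem}[Low-frequency estimate]\label{low}
For $K\ge1$, $\nu>0$ and $2\le t\le r$,
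\[
\nm{P_{K\sqrt t}\,z(t)}_2\lsm_{K,\nu}\Bigl(\frac rt\Bigr)^\nu\nm{z(r)}_2
+t^{-\gamma/2}\int_t^r\Bigl(\frac\tau t\Bigr)^\nu(\log\tau)\nm{z(\tau)}_2\frac{\dd\tau}\tau.
\]
\end{lem}

\begin{proof}
Since $G_\ell$ is the flow of $i\zeta'=\lambda F(\zeta)$, the propagator from
time $\tau$ to time $\sigma$ of the variational equation
$it\partial_tw=\Lambda w$ is the pointwise real-linear map
\[
\Phi(\sigma,\tau):=DG_{\log(\sigma/\tau)}(V(\tau)).
\]
By~\eqref{DG},
\[
\nm{\Phi(\sigma,\tau)}_{L^2\to L^2}\le1+pB^p\log(\tau/\sigma)\lsm_\nu(\tau/\sigma)^\nu,
\qquad\sigma\le\tau.
\]

Fix $t$, and set $N:=K\sqrt t$ and $w(\tau):=P_Nz(\tau)$ for $t\le\tau\le r$.
The cutoff does not depend on $\tau$, so $w\in C^1([t,r];L^2)$ solves
\[
i\tau\partial_\tau w=\Lambda w+g,\qquad g:=H(\tau)w+[P_N,\Lambda(\tau)]z.
\]
The Fourier support of $w$, together with~\eqref{comm} and~\eqref{coef}, gives
\[
\nm{g(\tau)}_2\lsm\frac{K^2t}\tau\nm{w(\tau)}_2+t^{-\gamma/2}(\log\tau)\nm{z(\tau)}_2.
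\]
For $t\le\sigma\le r$, Duhamel's formula reads
$w(\sigma)=\Phi(\sigma,r)w(r)+\int_\sigma^r\Phi(\sigma,\tau)[ig(\tau)]\frac{\dd\tau}\tau$.
Hence
\begin{align*}
\sigma^\nu\nm{w(\sigma)}_2\lsm_\nu{}&r^\nu\nm{z(r)}_2
+t^{-\gamma/2}\int_t^r\tau^\nu(\log\tau)\nm{z(\tau)}_2\frac{\dd\tau}\tau\\
&+\int_\sigma^r\frac{K^2t}{\tau^2}\,\tau^\nu\nm{w(\tau)}_2\,\dd\tau.
\end{align*}
Since $\int_t^\infty K^2t\tau^{-2}\,\dd\tau=K^2$, Gronwall's inequality removes
the last term at the cost of a factor $e^{C_\nu K^2}$. Now take $\sigma=t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
Let $0<\delta\le\delta_0$ and $r\ge T\ge2$, and put
\[
m:=\max_{T\le t\le r}t^\eta\nm{z(t)}_2,\qquad m_0:=r^\eta\nm{z(r)}_2.
\]
Take $K:=1/\delta$. For $|\xi|\ge K\sqrt t$, the symbol of $e^{-\delta H(t)}$
is at most $e^{-1/(2\delta)}\le\delta^{1/2}$. Thus
\[
\nm{e^{-\delta H(t)}z(t)}_2^2\le\nm{P_{K\sqrt t}\,z(t)}_2^2+\delta\nm{z(t)}_2^2.
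\]
Lemma~\ref{low} with $\nu=\eta/2$ gives, for every $t\in[T,r]$,
\[
t^\eta\nm{P_{K\sqrt t}\,z(t)}_2
\lsm_{\delta,\eta}m_0+m\,t^{-\gamma/2}\int_t^\infty\Bigl(\frac t\tau\Bigr)^{\eta/2}\log\tau\,\frac{\dd\tau}\tau
\lsm_{\delta,\eta}m_0+T^{-\gamma/4}m.
\]
Insert these two bounds into the integral in Lemma~\ref{mass}, multiply by
$t^{2\eta}$, and take the maximum over $t\in[T,r]$. Since
$\int_t^\infty(t/\tau)^{2\eta}\frac{\dd\tau}\tau=\frac1{2\eta}$, we obtain
\[
m^2\le C_{\delta,\eta}\,m_0^2+\bigl(C\delta/\eta+C_{\delta,\eta}T^{-\gamma/2}\bigr)m^2,
\]
where $C$ is independent of $\delta$, and neither constant depends on $T$ or
$r$. Choose first $\delta$ and then $T=T_\eta$ so that the bracket is at most
$1/2$. Then $m\lsm_\eta m_0$, as claimed.
\end{proof}

\subsection{The linear final-state problem}

Let $\omega(t):=t^{-s/2}(\log t)^2$. For $t\ge2$ and $j\ge0$,
\begin{equation}\label{omega}
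\omega(r)\lsm(1+j)^22^{-js/2}\omega(t),\qquad 2^jt\le r\le2^{j+1}t.
\end{equation}
For $T\ge2$, let $X_T\subset C([T,\infty);L^2)$ and
$Y_T\subset L^1_{\rm loc}([T,\infty);L^2)$ be the Banach spaces with norms
\[
\nm h_{X_T}:=\sup_{t\ge T}\frac{\nm h_{S([t,\infty))}}{\omega(t)},\qquad
\nm f_{Y_T}:=\sup_{t\ge T}\frac{\nm f_{L^1([t,2t];L^2)}}{\omega(t)}.
\]
Both norms are nonincreasing in $T$. By~\eqref{omega}, condition~\eqref{rate}
says exactly that $u-A\in X_T$ for some $T$. Let $T_*$ be the time given by
Proposition~\ref{growth} for $\eta=1/4$.

\begin{cor}\label{inverse}
For $T\ge T_*$ and $f\in Y_T$, the equation $\cL h=f$ has exactly one solution
$h=:\cS f$ in $X_T$. Moreover $\nm{\cS f}_{X_T}\le C_0\nm f_{Y_T}$, with $C_0$
independent of $T$.
\end{cor}

\begin{proof}
Let $U(t,r)$ be the propagator of $\cL h=0$. Since $\cP_t$ is unitary,
Proposition~\ref{growth} gives $\nm{U(t,r)}_{L^2\to L^2}\lsm(r/t)^{1/4}$ for
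$r\ge t\ge T_*$. Set $h(t):=\int_t^\infty U(t,r)[if(r)]\,\dd r$. As $s/2>1/4$,
dyadic summation with~\eqref{omega} yields
\[
\nm{h(t)}_2\lsm\int_t^\infty(r/t)^{1/4}\nm{f(r)}_2\,\dd r\lsm\omega(t)\nm f_{Y_T}.
\]
So the integral converges, and $h$ solves $\cL h=f$ by Duhamel's formula.
By~\eqref{str}, the bound $|A(r)|^p\le B^p/r$ and~\eqref{omega},
\[
\nm h_{S([t,\infty))}\lsm\nm{h(t)}_2
+\int_t^\infty\bigl(r^{-1}\nm{h(r)}_2+\nm{f(r)}_2\bigr)\dd r\lsm\omega(t)\nm f_{Y_T}.
\]
Finally, if $h\in X_T$ and $\cL h=0$, then
$\nm{h(t)}_2\lsm(r/t)^{1/4}\omega(r)\nm h_{X_T}\to0$ as $r\to\infty$, so $h=0$.
\end{proof}

\section{The regularized profile}\label{sec:profile}

For $s<2$, the function $\Delta V$ need not lie in $L^2$. Following
\cite[Section 4]{SW}, we therefore use the approximate solution
\[
\wt A(t):=\cP_t\wt V(t),\qquad \wt V(t):=G_{\log t}(W_t),\qquad W_t:=e^{-H(t)}W.
\]

\begin{prop}\label{approx}
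The functions
\[
R:=\wt A-A,\qquad \cE:=\bigl(i\partial_t+\tfrac12\Delta\bigr)\wt A-\lambda F(\wt A)
\]
satisfy $R\in X_2$ and $\cE\in Y_2$.
\end{prop}

\begin{proof}
We have $W_t\in\bigcap_kH^k$, $\nm{W_t}_\infty\le B$ and
$t\partial_tW_t=HW_t$. Let $\kappa:=d(\frac12-\frac1q)=\frac2q$, so that
$\kappa<d/2<s$ and $\dot H^\kappa\subset L^q$. Plancherel's theorem and the
inequality $xe^{-x}+1-e^{-x}\le2x^\mu$, valid for $x\ge0$ and $0<\mu\le1$, give
\begin{equation}\label{heat}
\nm{HW_t}_2+\nm{W_t-W}_2\lsm t^{-s/2},\qquad
\nm{W_t-W}_q\lsm t^{(\kappa-s)/2}.
\end{equation}

By~\eqref{DG}, $|\wt V-V|\lsm(\log t)|W_t-W|$ for $t\ge2$. Since
$\nm{\cP_tf}_q=t^{-\kappa}\nm f_q$, it follows that
\[
\nm{R(t)}_2+t^{1/q}\nm{R(t)}_q\lsm t^{-s/2}\log t.
\]
Hence $\nm R_{S([t,\infty))}\lsm t^{-s/2}\log t$. Both $A$ and $\wt A$ are
continuous in $L^2$, so $R\in X_2$.

The chain rule gives
$it\partial_t\wt V=\lambda F(\wt V)+iDG_{\log t}(W_t)[HW_t]$. By~\eqref{ray},
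\[
\cE=t^{-1}\cP_t\bigl(iDG_{\log t}(W_t)[HW_t]-H\wt V\bigr).
\]
Now~\eqref{DG}, Lemma~\ref{comp} and~\eqref{heat} give
$\nm{\cE(t)}_2\lsm t^{-1}(\log t)^2\nm{HW_t}_2\lsm t^{-1}\omega(t)$. Thus
$\cE\in Y_2$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The nonlinear remainder}

Define $\cN(k):=F(A+k)-F(A)-DF(A)k$.

\begin{lem}\label{nonlinear}
Let $M>0$. For all sufficiently large $T$, depending on $M$, and all
$k_1,k_2\in X_T$ of norm at most $M$,
\[
\nm{\cN(k_1)-\cN(k_2)}_{Y_T}\le\frac1{2C_0}\nm{k_1-k_2}_{X_T}.
\]
\end{lem}

\begin{proof}
We start from an inequality of Brezis--Lieb type~\cite{BL}: for every $\eps>0$,
\[
|DF(\zeta+k)-DF(\zeta)|\le\eps|\zeta|^p+C_\eps|k|^p,\qquad\zeta,k\in\C.
\]
It is clear for $\zeta=0$, so by homogeneity we may assume $|\zeta|=1$. It then
follows from uniform continuity for small $k$, and from
$|DF(\zeta+k)|\le(1+p)(1+|k|)^p$ for the remaining $k$. Integrating along the
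segment from $k_2$ to $k_1$ gives
\[
|\cN(k_1)-\cN(k_2)|\le\bigl(\eps|A|^p+C_\eps(|k_1|+|k_2|)^p\bigr)|k_1-k_2|.
\]
On $[t,2t]\times\R^d$ we have $|A|^p\le B^p/t$. Since $q=2(p+1)$, H\"older's
inequality on the same set gives
\begin{equation}\label{holder}
\nm{|f|^pg}_{L^1L^2}\le t^{1/2}\nm{|f|^pg}_{L^2L^2}\le t^{1/2}\nm f_{L^qL^q}^p\nm g_{L^qL^q}.
\end{equation}
Therefore
\[
\nm{\cN(k_1)-\cN(k_2)}_{Y_T}
\le\Bigl(\eps B^p+C_\eps(2M)^p\sup_{t\ge T}t^{1/2}\omega(t)^p\Bigr)\nm{k_1-k_2}_{X_T}.
\]
Here $t^{1/2}\omega(t)^p=t^{1/2-s/d}(\log t)^{2p}\to0$, because $s>d/2$. Take
$\eps$ small and then $T$ large.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $u=A+k=\wt A+(k-R)$. By the definitions of $\cE$ and $\cN$,
equation~\eqref{nls} is equivalent to
\[
\cL(k-R)=\lambda\bigl(\cN(k)-\cN(R)\bigr)-\cE.
\]
It is therefore enough to find a fixed point in $X_T$ of
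\[
\Gamma k:=R-\cS\cE+\lambda\cS\bigl(\cN(k)-\cN(R)\bigr).
\]
Let $D:=1+\nm R_{X_2}+C_0\nm\cE_{Y_2}$, which is finite by
Proposition~\ref{approx}. Take $T\ge T_*$ as in Lemma~\ref{nonlinear} with
$M=3D$. On the closed ball of radius $3D$ in $X_T$, that lemma and
Corollary~\ref{inverse} give
\[
\nm{\Gamma k}_{X_T}\le D+\tfrac12\nm{k-R}_{X_T}\le3D,\qquad
\nm{\Gamma k_1-\Gamma k_2}_{X_T}\le\tfrac12\nm{k_1-k_2}_{X_T}.
\]
Thus $\Gamma$ has a fixed point $k$. Since $W\in L^2\cap L^\infty$, we have
$A\in L^q_{\rm loc}([T,\infty);L^q)$. Hence $u=A+k$ is an $L^2$ solution on
$[T,\infty)$ that satisfies~\eqref{rate}. Tsutsumi's theorem extends it to $\R$.

Now let $u_1,u_2$ be global $L^2$ solutions satisfying~\eqref{rate}, with any
implicit constants, and let $k_j:=u_j-A$. There is $M$ such that
$\nm{k_j}_{X_T}\le M$ for all large $T$, and
\[
\cL(k_1-k_2)=\lambda\bigl(\cN(k_1)-\cN(k_2)\bigr).
\]
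For large $T$, Corollary~\ref{inverse} and Lemma~\ref{nonlinear} give
$\nm{k_1-k_2}_{X_T}\le\frac12\nm{k_1-k_2}_{X_T}$. So $u_1=u_2$ on $[T,\infty)$,
and then on $\R$ by Tsutsumi's theorem. In particular, $u(0)$ is determined by
$u_+$.
\end{proof}

\begin{remark}[Uniqueness under $L^2$ decay alone]\label{rem:unique}
Let $u$ be a global $L^2$ solution with $\nm{u(t)-A(t)}_2=O(t^{-\beta})$ for
some $\beta>d/4$. Then $u$ is the solution of Theorem~\ref{main}. To see this,
we use the continuity argument of~\cite[Lemma 5.2]{SW}. We may assume
$\beta<s/2$. Put $h:=u-\wt A$ and $n(r):=\nm h_{L^q([t,r]\times\R^d)}$ for
$t\le r\le2t$. On this interval $|F(u)-F(\wt A)|\lsm t^{-1}|h|+|h|^{p+1}$.
For large $t$, estimates~\eqref{str} and~\eqref{holder} and
Proposition~\ref{approx} therefore give
\[
n(r)\le Ct^{-\beta}+Ct^{1/2}n(r)^{p+1},
\]
with $C$ independent of $t$ and $r$. The function $n$ is continuous, $n(t)=0$,
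and $p\beta>1/2$. Hence $n(2t)\le2Ct^{-\beta}$ for large $t$. Summing over
dyadic intervals and using $R\in X_2$, we find that $u$ satisfies~\eqref{rate}
with $s$ replaced by $2\beta\in(d/2,s)$. So does the solution constructed above.
The two coincide by Theorem~\ref{main} applied with the exponent $2\beta$.
\end{remark}

\end{document}
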